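\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\aff}{\operatorname{aff}}

\begin{document}

\title{Bricard's half-turn is the only free symmetry\\ that makes a polyhedron flex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a free symmetry forces a polyhedron to flex. Let a finite group $S$ of orthogonal transformations of $\R^d$ act on a triangulated closed $(d-1)$-manifold so that no vertex is equal or adjacent to one of its images, and let the joints be generic subject to this symmetry. If $d\geq 4$, then the resulting framework is rigid. If $d=3$, then it has a symmetry-preserving flex if and only if $S$ is generated by a half-turn and the surface is a sphere, possibly with pairs of connected summands attached to its faces. We also show that all other surfaces with half-turn symmetry are infinitesimally rigid. This settles, for surfaces, the case left open by Cruickshank, Jackson and Tanigawa for groups of order two. The proofs use the tree of a valuation and a degeneration in which a fundamental domain shrinks to a point.
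\end{abstract}

\section{Introduction}

Three points in 3-space, together with their images under a half-turn, are the vertices of a flexible octahedron. This is the first of the three families found by R.~Bricard \cite{bricard}. B.~Schulze \cite{schulze} explained the phenomenon by a general principle: in a framework that is generic subject to its symmetry, a fully symmetric infinitesimal flex extends to a finite flex. A count of vertex orbits and edge orbits can therefore exhibit a mechanism, and the count for the octahedron works for every triangulated sphere with a free involution. Without symmetry there is no such effect, since generic triangulated spheres are rigid by a theorem of H.~Gluck \cite{gluck}, and so are all generic triangulated closed manifolds by a theorem of A.~Fogelsanger \cite{fog}.

One would like to know \emph{all} the manifolds and point groups for which symmetry produces a mechanism. Counts cannot decide this, because they may prove that a flex exists but not that none exists. In the plane, Bottema's mechanism satisfies the symmetric counts and still moves \cite{jkt}, and overbraced flexible polyhedra exist in every dimension $d\geq4$ \cite{stachel,gai}. The best earlier result that we know of is due to J.~Cruickshank, B.~Jackson and S.~Tanigawa \cite{cjtsym}, who proved a conjecture of Klee, Nevo, Novik and Zheng \cite{knnz} on centrally symmetric complexes. They showed that a pseudomanifold with a free involution has an infinitesimally rigid symmetric realization for every point group of order two, except possibly for the half-turn in 3-space.

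In this paper we answer the question for free actions of all finite point groups, in all dimensions $d\geq3$. For $d\geq 4$ there is no finite flex, whether it preserves the symmetry or not (Theorem \ref{main4}). For $d=3$ a symmetry-preserving flex exists only for the half-turn, and only for the spheres just mentioned, to whose faces rigid pieces may be attached (Theorem \ref{main3}). For the half-turn we find the rank of the whole rigidity matrix.

Our first tool is the fact that a moving hinge forces a relation between lengths or angles along a cycle. For surfaces in $\R^3$ such `zero-sum cycles' were found by Gallet, Grasegger, Legersk\'y and Schicho \cite{ggls}, and related identities follow from the invariance of the Dehn invariant \cite{gi}. Valuations were brought into the subject by Connelly, Sabitov and Walz \cite{csw}, and we use them to map a complex to a tree, in the spirit of Culler and Shalen \cite{cs}. This tool suffices for $d\geq 4$. For $d=3$ it does not, since congruent edges may cancel in such a relation. We separate these edges by shrinking a fundamental domain to a point, which is a many-vertex form of W.~Whiteley's vertex splitting argument \cite{whiteley}.

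Freeness cannot be dropped from either theorem, as we show in the final section. We do not classify actions with fixed vertices, such as that on Bricard's plane-symmetric octahedron, or the symmetry-breaking flexes of surfaces for groups of order greater than two.

\section{Definitions and preliminaries}

\subsection{Symmetric frameworks}

A \emph{framework} $(G,p)$ in $\R^d$ consists of a graph $G$ and a map $p:V(G)\to\R^d$. A \emph{flex} is a continuous deformation of $p$, through configurations not congruent to $p$, that preserves the lengths of all edges. If a flex exists, then an analytic one exists \cite{ar}; otherwise $(G,p)$ is \emph{rigid}. An \emph{infinitesimal motion} is a map $u:V(G)\to\R^d$ with $(p(v)-p(w))\cdot(u(v)-u(w))=0$ for all edges $vw$. It is \emph{trivial} if it comes from an infinitesimal isometry of $\R^d$, and an \emph{infinitesimal flex} otherwise.

Let $S$ be a finite subgroup of $O(d)$ that acts on $G$ by automorphisms. The map $p$ is \emph{symmetric} if $p(\gamma v)=\gamma p(v)$ for all $\gamma\in S$ and $v\in V(G)$. A flex through symmetric configurations is \emph{symmetry-preserving}, and an infinitesimal motion is \emph{fully symmetric} if $u(\gamma v)=\gamma u(v)$ for all $\gamma$ and $v$. We write $Z(S)$ for the space of infinitesimal isometries that commute with $S$.

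\begin{defin}
\emph{The action is \emph{free} if $v$ and $\gamma v$ are distinct and non-adjacent for all vertices $v$ and all $\gamma\neq Id$. In this case a symmetric $p$ is \emph{generic} if the coordinates of a set of orbit representatives are algebraically independent over the field $\mathbb{Q}(S)$ generated by the entries of the matrices in $S$.}
\end{defin}

The dimension of the space of fully symmetric infinitesimal motions takes its least value at the generic configurations. If $p$ is generic and $v_1,\dots,v_m$, $m\leq d$, lie in distinct orbits, then
\begin{equation}\label{gp}
\text{$p(v_1),\dots,p(v_m)$ are affinely independent, and their affine hull contains no other joint.}
\end{equation}
Indeed, for $\gamma\neq Id$ the non-zero vector $\gamma p(v_1)-p(v_1)$ is not in the span of the $m-1$ generic vectors $p(v_i)-p(v_1)$.

\begin{theorem}\label{schulze}\cite[Section 4]{schulze}
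A generic symmetric framework whose joints affinely span $\R^d$ has a symmetry-preserving flex if and only if it has a fully symmetric infinitesimal flex.
\end{theorem}

We also use the \emph{Jacobian criterion}. Let $f_1,\dots,f_m,g$ be real polynomials with coefficients algebraic over a field $\F\subseteq\R$, and let the real point $z$ have algebraically independent coordinates over $\F$. If $g(z)$ is algebraic over $\F(f_1(z),\dots,f_m(z))$, then $dg(z)$ vanishes on the common kernel of the $df_i(z)$.

\subsection{Symmetric polyhedra}

Throughout, $\Delta$ is a simplicial complex that triangulates a closed connected $(d-1)$-manifold, orientable or not, and $G$ is its graph. The group $S$ acts on $\Delta$, the action on $G$ is free, and $p$ is a generic symmetric configuration. Self-intersections are allowed. Every fixed-point-free simplicial action becomes free in our sense after one barycentric subdivision.

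Let $\Delta'$ be a surface with a free involution $\tau$. A \emph{symmetric connected sum} on $\Delta'$ is formed by removing two faces $T$ and $\tau T$, and gluing into the holes two disjoint copies, interchanged by $\tau$, of a triangulated surface bounded by a triangle.

\begin{defin}
\emph{A surface with a free involution is a \emph{Bricard surface} if it is obtained from a 2-sphere with a free involution by a finite, possibly empty, sequence of symmetric connected sums.}
\end{defin}

Our main results are the following.

\begin{theorem}\label{main4}
If $d\geq4$, then $(G,p)$ is rigid.
\end{theorem}

\begin{theorem}\label{main3}
Let $d=3$.
\begin{itemize}
\item[(i)] $(G,p)$ has a symmetry-preserving flex if and only if $S$ is generated by a half-turn and $\Delta$ is a Bricard surface.
\item[(ii)] If $S$ is generated by a half-turn, then the space of all infinitesimal motions of $(G,p)$ has dimension $7$ if $\Delta$ is a Bricard surface, and dimension $6$ otherwise.
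\end{itemize}
\end{theorem}

\subsection{Results without symmetry}

A \emph{circuit} is a minimal non-empty set of triangles in which each edge lies in an even number of triangles. Given vectors $\hat p(v)\in\R^4$ at the vertices of a graph, a \emph{stress matrix} is a symmetric matrix indexed by the vertices that vanishes on pairs of distinct non-adjacent vertices and annihilates the four coordinate functions of $\hat p$. For a framework in $\R^3$ one takes $\hat p(v)=(p(v),1)$.

\begin{theorem}\label{known}
Consider realizations in $\R^3$ with algebraically independent coordinates.
\begin{itemize}
\item[(i)] \cite{fog} The graph of a triangulated closed connected surface has no infinitesimal flex.
\item[(ii)] \cite{cjtglob,ght} If the graph of a circuit is $4$-connected and non-planar, then it has a stress matrix with kernel of dimension $4$.
\end{itemize}
\end{theorem}

In (ii), the graph is generically globally rigid by \cite{cjtglob}, and the stress matrix then exists by \cite{ght}.

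\section{The tree of a valuation}

Let $K$ be a finitely generated extension of an algebraically closed field $k$ of characteristic $0$. We call the elements of $k$ \emph{constants}. A \emph{valuation} is a discrete valuation of $K$ that is trivial on $k$. Every non-constant element of $K$ has a pole at some valuation.

Fix a valuation, with ring $\mathcal{O}$, uniformizer $\pi$ and residue field $\kappa\supseteq k$. The homothety classes of $\mathcal{O}$-lattices in $K^2$ are the vertices of a tree, in which $\Lambda$ and $\Lambda'$ are adjacent if $\pi\Lambda\subsetneq\Lambda'\subsetneq\Lambda$ \cite[Chapter II]{serre}. For a $2\times2$ matrix $M$ over $K$, let $A(M)$ be the set of vertices $\Lambda$ with $M\Lambda\subseteq\Lambda$. We say that $M$ \emph{preserves} a tree edge if both of its ends lie in $A(M)$. Two matrices $M,M'$ form a \emph{rigid pair} if they generate the full matrix algebra over $K$ and $\tr M$, $\tr M'$, $\det M$, $\det M'$, $\tr MM'$ are constants.

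\begin{lemma}\label{tree}
\begin{itemize}
\item[(i)] $A(M)$ is a subtree. It is non-empty if $M$ has distinct constant eigenvalues.
\item[(ii)] If $A(M)$ meets $A(M')$, then $\tr MM'\in\mathcal{O}$.
\item[(iii)] For a rigid pair, $A(M)\cap A(M')$ is a single vertex.
\item[(iv)] For each tree edge there is a $k$-algebra homomorphism $\lambda$ from the ring of matrices preserving it to $\kappa$, which agrees with the residue map on scalars. If $M$ has constant eigenvalues, then $\lambda(M)$ is one of them.
\end{itemize}
\end{lemma}

\emph{Proof.} The path from $\Lambda$ to $\Lambda'$ consists of the classes $\Lambda+\pi^j\Lambda'$, and a diagonal matrix with constant entries preserves $\mathcal{O}^2$. This gives (i). Part (ii) is clear. For (iii), the Cayley--Hamilton identity and its polarization show that the $k$-span of $1,M,M',MM'$ is an algebra. It is a $k$-form of the matrix algebra, hence conjugate to the algebra of constant matrices, which preserves only the multiples of $\mathcal{O}^2$. In (iv), $\lambda(M)$ is the scalar by which $M$ acts on $\Lambda/\Lambda'$. $\square$

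\medskip
We identify vectors $z\in K^3$ with traceless matrices in such a way that $zz'+z'z=2\,z\cdot z'$. Then $z$ has eigenvalues $\pm|z|$, and two vectors with a constant non-singular Gram matrix form a rigid pair. If $z$ and $z'$ preserve a tree edge, then $z\cdot z'\in\mathcal{O}$ has residue $\lambda(z)\lambda(z')$.

We will contradict the relations obtained in this way by means of the following standard fact.

\begin{lemma}\label{roots}
Let $D_1,\dots,D_m$ be pairwise non-proportional irreducible polynomials over an algebraically closed field of characteristic $0$. Then the sign of any one $\sqrt{D_i}$ can be changed by an automorphism that fixes the other square roots and all rational functions. In particular, $1,\sqrt{D_1},\dots,\sqrt{D_m}$ are linearly independent over the field of rational functions.
\end{lemma}

The lemma applies to the squared distances between generic points of $\R^3$, since a sum of three squares of independent affine forms is irreducible.

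\section{Polyhedra in dimension at least four}

\emph{Proof of Theorem \ref{main4}.} Suppose that $p_t$ is an analytic flex. The facets of $\Delta$ are non-degenerate by (\ref{gp}), and they are connected through their common faces of codimension one. So there are two adjacent facets whose opposite vertices $c,c'$ are at a varying distance. We may assume that the first of these facets stays fixed. Let $F$ be a set of $d-3$ common vertices of the two facets. The link of $F$ is a two-dimensional complex in which each edge lies in exactly two triangles.

For a vertex $v$ of the link, let $w_v(t)$ be the unit vector in the direction of the perpendicular from $\aff p(F)$ to $p_t(v)$. These vectors lie in a fixed 4-dimensional space. We identify this space with the quaternions, viewed as complex $2\times2$ matrices, so that $\tr(ww'^{-1})=2\,w\cdot w'$ for unit vectors. Let $k=\C$, and let $K$ be generated by the entries of the analytic functions $w_v$. For an edge $ab$ of the link, the angle $\alpha_{ab}\in(0,\pi)$ between $w_a$ and $w_b$ is constant, and $w_aw_b^{-1}$ has eigenvalues $\exp(\pm i\alpha_{ab})$.

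Choose a valuation at which $w_c\cdot w_{c'}$ has a pole. For each triangle $T=abv$ of the link, $w_aw_b^{-1}$ and $w_bw_v^{-1}$ form a rigid pair. So there is a vertex $t(T)$ of the tree that is preserved by the matrices of all three edges of $T$. By Lemma \ref{tree}(ii), the two triangles coming from our two facets have different tree vertices. Choose a tree edge between them.

The edges of the link whose two triangles are sent to different sides of this tree edge form a non-empty graph with even degrees. This graph contains a cycle $C$. By Lemma \ref{tree}(i), the matrices of the edges of $C$ preserve the tree edge. Their product around $C$ is $1$, and applying $\lambda$ gives
\begin{equation}\label{angles}
\prod_{e\in C}\exp(\pm i\alpha_e)=1 .
\end{equation}

We show that (\ref{angles}) fails at the generic configuration $p$. Let $h_v$ be the perpendicular from $\aff p(F)$ to $p(v)$. Then
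\[
\exp(2i\alpha_{vv'})=\frac{h_v\cdot h_{v'}+i\sqrt{D_{vv'}}}{h_v\cdot h_{v'}-i\sqrt{D_{vv'}}},\qquad
D_{vv'}=|h_{v'}|^2\operatorname{dist}\big(p(v),\aff p(F\cup v')\big)^2 .
\]
Fix an edge $ab$ of $C$. We regard the coordinates of $p(a)$ as variables over the algebraic closure $\F$ of the field generated by $\mathbb{Q}(S)$ and the coordinates of the other orbits. The orbit of $a$ does not meet $F$, and each edge of $C$ has at most one end in it. If an edge has no such end, then its $D$ lies in $\F$.

For an edge $\{\gamma a,b'\}$, the polynomial $D$ is a multiple of the squared distance from $p(a)$ to the subspace $\gamma^{-1}\aff p(F\cup b')$, which has codimension three. So $D$ is irreducible and determines this subspace. By (\ref{gp}), the subspace equals $\aff p(F\cup b)$ only if $\gamma=Id$ and $b'=b$.

By Lemma \ref{roots} we may therefore change the sign of $\sqrt{D_{ab}}$ alone in the square of (\ref{angles}). This gives $\exp(4i\alpha_{ab})=1$, and so $h_a\cdot h_b=0$. That is impossible for generic $p(a)$. $\square$

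\medskip
The proof applies without change to strongly connected pseudomanifolds.

\section{Symmetric flexes of surfaces}

From now on $d=3$. By Theorem \ref{known}(i) we may assume that $S$ is non-trivial. The joints affinely span $\R^3$ by (\ref{gp}). So by Theorem \ref{schulze} it suffices to study fully symmetric infinitesimal motions. The trivial ones form a copy of $Z(S)$.

\subsection{Panels and ears}

A \emph{transversal} is a set $X$ of vertices from distinct orbits. An edge or triangle is \emph{inner} if all its vertices lie in $X$. We group the inner edges into classes by joining any two that lie in a common inner triangle. A class, together with its inner triangles, is called a \emph{panel}. A panel may consist of a single edge.

An \emph{ear} of a panel $B$ is a triangle of $\Delta$ that has an edge in $B$, its \emph{base}, and whose third vertex, its \emph{tip}, is not in $X$. If the tip is $\gamma b$ with $b\in X$, then $\gamma\neq Id$ is the \emph{label} of the ear. The panel is \emph{saturated} if all its ears have labels. A saturated panel remains a panel, with the same ears, when $X$ is enlarged. Every panel has an ear, since otherwise it would be all of $\Delta$.

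At a vertex $x$ of $B$, the triangles and ears of $B$ either surround $x$, or they form sequences of consecutive triangles that begin and end with ears. So if we regard each ear as an edge joining the ends of its base, then the ears form a multigraph with even degrees. Its cycles are the \emph{ear cycles} of $B$.

\begin{lemma}\label{panel}
Let a non-zero vector $n_E\in\R^3$ be given for each ear $E$ of a panel $B$. Let the points $q_x\in\R^3$, $x\in V(B)$, have algebraically independent coordinates over the field generated by the entries of the $n_E$. Suppose that
\[
(q_x-q_{x'})\cdot(r_x-r_{x'})=0\quad\text{and}\quad n_E\cdot(r_x-r_{x'})=0
\]
for each edge $xx'$ of $B$ and each ear $E$ with base $xx'$, respectively. Then $r_x=\omega\times q_x+t$ for some $t$ and some $\omega$ that is parallel to every $n_E$.
\end{lemma}

\emph{Proof.} For an oriented edge $e$ from $x$ to $x'$, put $\delta_e=q_{x'}-q_x$. Let $k\subseteq\C$ be the algebraic closure of the field generated by the entries of the $n_E$, the numbers $|\delta_e|^2$, and the numbers $\delta_e\cdot n_E$ with $e$ the base of $E$. Let $K=k(q)$, and fix a valuation.

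Each triangle $T$ of $B$ determines a tree vertex $t(T)$, by the rigid pair formed by two of its edge vectors. Each ear $E$ with base $e$ determines a tree vertex $t(E)$, by the rigid pair $\delta_e,n_E$. The vertex $t_0=\mathcal{O}^2$ lies in every $A(n_E)$. We claim that all the vertices $t(T)$ and $t(E)$ coincide.

If they do not, then some tree edge $\varepsilon$ separates the vertices of the two triangles on some edge $e_0$ of $B$. Form a multigraph with edges of two kinds:
\begin{itemize}
\item the edges of $B$ whose two triangles are separated by $\varepsilon$;
\item the ears $E$ for which $\varepsilon$ separates $t(E)$ from $t_0$.
\end{itemize}
All degrees are even, as we see by adding $t_0$ at both ends of each sequence of triangles around a vertex. So there is a cycle through $e_0$. Its vectors $\delta_e$ sum to zero, and those of the first kind preserve $\varepsilon$.

If the cycle has no edge of the second kind, then applying $\lambda$ gives $\sum\pm|\delta_e|=0$, contrary to Lemma \ref{roots}. Otherwise, the vectors $n_E$ of the ears in the cycle preserve both $\varepsilon$ and $t_0$. By Lemma \ref{tree}(iii) they are all parallel to one unit vector $n$. Take the inner product of the relation $\sum\delta_e=0$ with $n$ and pass to residues. We obtain
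\[
\sum_{\text{first kind}}\pm|\delta_e|+\sum_{\text{second kind}}\delta_e\cdot n=0
\]
in $k$. This again contradicts Lemma \ref{roots}, and the claim follows.

By Lemma \ref{tree}(ii), the inner products among all the vectors $\delta_e$ and $n_E$ have no poles, so they are constants. By the Jacobian criterion, they are preserved to first order when the $q_x$ move with velocities $r_x$ and the $n_E$ stay fixed. If the vectors span $\R^3$, then their velocities are therefore given by an infinitesimal rotation, as required. Otherwise $B$ is a single edge whose two vectors $n_E$ are parallel, and the assertion is clear. $\square$

\subsection{Shrinking a fundamental domain}

In this subsection $X$ is a transversal that meets every orbit and induces a connected subgraph. Let $\Sigma$ be the set of all $\gamma\neq Id$ such that some edge joins $X$ to $\gamma X$. Then $\Sigma=\Sigma^{-1}$, and $\Sigma$ generates $S$. For $s\in\R^3$ and $q=(q_x)_{x\in X}$, consider the symmetric configurations
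\[
p_\epsilon(\gamma x)=\gamma(s+\epsilon q_x),\qquad\text{and put}\qquad n_\gamma=s-\gamma s .
\]
We take $(s,q)$ with algebraically independent coordinates over $\mathbb{Q}(S)$. Then no two of the vectors $n_\gamma$, $\gamma\neq Id$, are parallel, because the points of the orbit of $s$ are distinct and lie on a sphere.

For an ear $E$ with an oriented base we write $\delta_E$ for the vector of the base and $\gamma b(E)$ for the tip, where $b(E)\in X$. We consider the following functions of $(s,q)$:
\begin{itemize}
\item[(L1)] $|q_x-q_{x'}|^2$, for each inner edge $xx'$;
\item[(L2)] $|n_\gamma|^2$, for each $\gamma\in\Sigma$;
\item[(L3)] $\delta_E\cdot n_\gamma$, for each ear $E$ with label $\gamma$;
\item[(L4)] $\sum_{E\in Z}\delta_E\cdot\gamma q_{b(E)}$, for each oriented ear cycle $Z$ whose ears all have the same label $\gamma$.
\end{itemize}
A \emph{limit motion} is a velocity $(u,r)$ of $(s,q)$ that preserves these functions to first order. It is \emph{trivial} if $u=\xi(s)$ and $r_x=\omega\times q_x+t$, where $\xi\in Z(S)$ has angular velocity $\omega$ and $t\in\R^3$. The trivial velocities are limit motions.

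\begin{lemma}\label{limit}
If every limit motion is trivial, then $(G,p)$ has no fully symmetric infinitesimal flex.
\end{lemma}

\emph{Proof.} Up to a numerical factor, each of the functions is the leading coefficient in $\epsilon$ of a linear combination of squared edge lengths of $p_\epsilon$. This is clear for (L1) and (L2). The difference of the squared lengths of the two edges at the tip of an ear with base $xx'$ is
\[
|p_\epsilon(x')|^2-|p_\epsilon(x)|^2-2\epsilon\,\delta_E\cdot\gamma(s+\epsilon q_{b(E)})=2\epsilon\,\delta_E\cdot n_\gamma+O(\epsilon^2).
\]
This gives (L3), and summing the left-hand side around $Z$ gives $-2\epsilon^2$ times (L4).

For $\epsilon\neq0$, the map $(s,q)\mapsto p_\epsilon$ is a linear surjection onto the symmetric configurations, with a 3-dimensional kernel. The rank of a Jacobian matrix cannot increase in the limit $\epsilon\to0$. So if the fully symmetric infinitesimal motions of $(G,p)$ have dimension $m$, then the limit motions have dimension at least $m+3$. The trivial limit motions have dimension $\dim Z(S)+3$. $\square$

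\medskip
In the next two lemmas, $k\subseteq\C$ is the algebraic closure of the field generated by $\mathbb{Q}(S)$ and the values of (L1)--(L3), and $K=k(s,q)$.

\begin{lemma}\label{connected}
For every valuation, the union of the subtrees $A(n_\gamma)$, $\gamma\in\Sigma$, is connected.
\end{lemma}

\emph{Proof.} Otherwise there is a tree edge $\varepsilon$ that lies in none of these subtrees and has some of them on each side. We assign a side of $\varepsilon$ to each triangle of $\Delta$ that meets $X$.

Inner triangles and ears determine tree vertices as in Lemma \ref{panel}, and we take the sides of these vertices. An ear with label $\gamma$ gets the side of $A(n_\gamma)$. Any other triangle has the form $\{x,\gamma b,\gamma'b'\}$ with $x,b,b'\in X$ and $\gamma,\gamma'\in\Sigma$. If $\gamma\neq\gamma'$, then $\gamma^{-1}\gamma'\in\Sigma$, so $|n_\gamma-n_{\gamma'}|^2$ is constant and $n_\gamma,n_{\gamma'}$ form a rigid pair. Thus $A(n_\gamma)$ and $A(n_{\gamma'})$ always lie on the same side, and we assign this side to the triangle.

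Around a vertex of $X$, the side can change only across inner edges. The inner edges across which it changes form a graph with even degrees, and their vectors preserve $\varepsilon$. A cycle in this graph would give $\sum\pm|\delta_e|=0$, so the graph is empty. As $X$ induces a connected subgraph, all triangles meeting $X$ have the same side. This contradicts the choice of $\varepsilon$. $\square$

\begin{lemma}\label{centre}
Suppose that $S$ is not generated by a single reflection or by $-Id$. Then for every limit motion $(u,r)$ there is a $\xi\in Z(S)$ with $u=\xi(s)$.
\end{lemma}

\emph{Proof.} Call $S$ \emph{axial} if all its elements are of the form $\pm R$, with $R$ a rotation about one fixed axis.

Let $s^\perp$ be the component of $s$ orthogonal to the fixed space of $S$. If $s^\perp$ is constant, then by the Jacobian criterion $u$ is a translation in $Z(S)$. So suppose that $s^\perp$ has a pole at some valuation, with leading coefficient $s_0\in\kappa^3\setminus\{0\}$. We first show that $S$ is axial.

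Put $m_\gamma=s_0-\gamma s_0$ for $\gamma\in\Sigma$. These vectors are not all zero, and $m_{\gamma^{-1}}=-\gamma^{-1}m_\gamma$. Each is isotropic, since $|n_\gamma|^2$ is constant. If $A(n_\gamma)$ meets $A(n_{\gamma'})$, then $m_\gamma\cdot m_{\gamma'}=0$ by Lemma \ref{tree}(ii), so $m_\gamma$ and $m_{\gamma'}$ are linearly dependent. Note that a non-zero isotropic vector is not a multiple of a real vector, and so it is orthogonal to at most one real line.

Suppose that no $m_\gamma$ is zero. By Lemma \ref{connected} they all span the same isotropic line, and this line is invariant under $S$. An isotropic eigenvector of $\pm R$, where $R\neq Id$ is a rotation, is orthogonal to the axis of $R$. So all these axes coincide, and $S$ is axial.

Suppose that $m_\sigma=0$ for some $\sigma\in\Sigma$. Since some $m_\gamma$ is non-zero, $s_0$ is not a multiple of a real vector. Hence $\sigma$ is a reflection, with unit normal $a$ say, and it is the only element of $\Sigma$ that fixes $s_0$. The vector $n_\sigma$ is a constant multiple of $a$. So $m_\gamma\cdot a=0$ whenever $A(n_\gamma)$ meets $A(n_\sigma)$, and by Lemma \ref{connected} this extends to all $\gamma\in\Sigma$. Applying it to $\gamma^{-1}$ gives $m_\gamma\cdot\gamma a=0$, so that $\gamma a=\pm a$. Now $s_0$ lies in $a^\perp$. If $\gamma\neq\sigma$ acted on $a^\perp$ as a reflection, then $m_\gamma$ would be a non-zero multiple of a real vector. So every $\gamma\in\Sigma$ acts on $a^\perp$ as a rotation, and again $S$ is axial.

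It remains to treat axial groups. Let $\rho$ be the distance of $s$ from the axis, and $z$ its coordinate along the axis. If $\gamma$ turns the normal plane by the angle $\theta$, then
\[
|n_\gamma|^2=(2-2\cos\theta)\rho^2+2(1-\det\gamma)z^2 .
\]
If $S$ consists of rotations, then $\rho^2$ is constant. So $u$ is a combination of a rotation about the axis and a translation along it, and both lie in $Z(S)$.

Otherwise we claim that $\rho^2$ and $z^2$ are both constant, so that $u$ is a rotation about the axis. This is clear unless the forms $|n_\gamma|^2$, $\gamma\in\Sigma$, are all proportional. In that case $\Sigma=\{\gamma,\gamma^{-1}\}$ with $\det\gamma=-1$, and $\gamma^2\neq Id$ by our hypothesis on $S$. By Lemmas \ref{connected} and \ref{tree}(ii), $n_\gamma\cdot n_{\gamma^{-1}}$ has no poles. Hence $|s-\gamma^2s|^2$, which is a non-zero multiple of $\rho^2$, is constant. The claim follows. $\square$

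\subsection{Patches}

A \emph{patch} is a saturated panel $B$ of a transversal $X$ such that $B$ contains a triangle and $V(B)=X$. Here $X$ need not meet every orbit. Every triangle lies in a patch: start with its three vertices, and keep adding tips of ears that belong to new orbits.

Suppose that all ears of the patch $B$ have the same label $\gamma$, and let $Z$ be an oriented ear cycle. Let $\Psi_Z$ be the derivative of the function (L4) for $Z$ along the velocity $u=0$, $r_x=n_\gamma\times q_x$. With $R=(\det\gamma)\gamma$, which is a rotation, we have
\begin{equation}\label{psi}
\Psi_Z=\sum_{E\in Z}m\cdot\big(\delta_E\times\gamma q_{b(E)}\big)=\sum_{x,b\in X}c_{xb}\;m\cdot(q_x\times\gamma q_b),\qquad m=n_\gamma-Rn_\gamma .
\end{equation}
Here $c_{xb}\in\{0,\pm1\}$ is the coefficient of $q_x$ in the sum of the $\delta_E$ over the ears of $Z$ with $b(E)=b$. Since the action is free, $c_{xx}=0$.

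The matrix $c$ is non-zero. Otherwise all ears of $Z$ would have the same tip $\gamma b$, and they would be all the triangles at $\gamma b$. Then every neighbour of $b$ would lie in $\gamma^{-1}X$, although $b$ has neighbours in $X$.

We call a patch \emph{stiff} if its ears have at least two labels, or if they have one label and $\Psi_Z\neq0$ for some ear cycle $Z$.

\begin{lemma}\label{notstiff}
If a patch is not stiff, then either its label is a reflection or $-Id$, or its label is a half-turn and the matrix $c$ of every ear cycle is skew-symmetric. If the label is a reflection or $-Id$, then the patch is not stiff.
\end{lemma}

\emph{Proof.} We have $m=(1-R)^2s$ if $\gamma=R$, and $m=(1-R^2)s$ if $\gamma=-R$. So $m=0$ exactly when $\gamma$ is a reflection or $-Id$.

Let $m\neq0$, and put $\beta(v,w)=m\cdot(v\times\gamma w)$. If $\Psi_Z=0$, then $c_{xb}\beta(v,w)+c_{bx}\beta(w,v)$ vanishes identically for all $x\neq b$. As $c\neq0$, the form $\beta$ is symmetric or skew-symmetric. Its left and right kernels are spanned by $m$ and $\gamma^{-1}m$. So $m$, which is orthogonal to the axis of $R$, is an eigenvector of $R$. Hence $R$ is a half-turn, and $\gamma=R$ because $m\neq0$. Now $\gamma$ acts on $m^\perp$ as a reflection, so $\beta$ is symmetric and $c$ is skew-symmetric. $\square$

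\begin{theorem}\label{stiff}
If $\Delta$ has a stiff patch, then $(G,p)$ has no fully symmetric infinitesimal flex.
\end{theorem}

\emph{Proof.} Let $B_1$ be a stiff patch and $X_1=V(B_1)$. We construct transversals $X_1\subset X_2\subset\dots$ as follows. Suppose that $X_{j-1}$ misses some orbit, and call the vertices in the orbits that it meets \emph{old}. There is an edge $ay$ one of whose triangles has only old vertices, while the other, $ayv$, has a vertex $v$ that is not old. After applying an element of $S$ we may assume that $a\in X_{j-1}$. Add $v$ to $X_{j-1}$. Then keep adding tips of ears of the panel of $av$, as long as they belong to orbits not yet met. This gives a transversal $X_j$ with a saturated panel $B_j$ that contains $a$ and all of $X_j\setminus X_{j-1}$. The process ends with a transversal $X$ that meets every orbit and induces a connected subgraph.

Let $(u,r)$ be a limit motion for $X$. By Lemma \ref{limit} it suffices to show that it is trivial. Lemma \ref{centre} applies, by the last part of Lemma \ref{notstiff}, so we may assume that $u=0$. By Lemma \ref{panel}, on each $B_j$ we have $r_x=\omega_j\times q_x+t_j$, where $\omega_j$ is parallel to $n_\gamma$ for every label $\gamma$ of $B_j$.

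Since $B_1$ is stiff, $\omega_1=0$. After subtracting a translation, $r$ vanishes on $X_1$. Suppose that $r$ vanishes on $X_{j-1}$. As $r_a=0$, it suffices to show that $\omega_j=0$. This is clear if $B_j$ has two labels. It is also clear if $B_j$ has a second vertex $a'$ in $X_{j-1}$, since then $\omega_j$ is parallel to $q_a-q_{a'}$ as well.

In the remaining case, $B_j$ has a single label $\gamma$, and $\omega_j=\mu n_\gamma$ for some $\mu\in\R$. The triangle $ayv$ is an ear of $B_j$ with tip $y=\gamma b$, where $b\in X_{j-1}$. Since $a$ and $y$ are adjacent, $b\neq a$, and so $b\notin V(B_j)$. Take an ear cycle $Z$ through $ayv$. Its tips lie in $\gamma X_j$, so the derivative of its function (L4) equals $\mu\Psi$ for a polynomial $\Psi$ in $q$. The only term of $\Psi$ that involves $q_b$ is
\[
\Big(n_\gamma\times\sum_{E\in Z,\ b(E)=b}\delta_E\Big)\cdot\gamma q_b .
\]
This term is non-zero unless all ears of $Z$ have the tip $y$. But then both triangles on the edge $ay$ would be ears of $Z$. Their third vertices would lie in $V(B_j)\setminus\{a\}$, so neither would be old, contrary to the choice of $ay$. Hence $\Psi\neq0$ and $\mu=0$. $\square$

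\medskip
For a patch $B$ whose only label is an involution $\tau$, let $G_B$ be the graph formed by the triangles and ears of $B$ and their images under $\tau$. An infinitesimal motion $u$ of $(G_B,p)$ is \emph{even} if $u(\tau x)=\tau u(x)$ for all $x$, and \emph{odd} if $u(\tau x)=-\tau u(x)$ for all $x$.

\begin{lemma}\label{involution}
The even infinitesimal motions of $(G_B,p)$ form a space of dimension at most $3$, and the odd ones a space of dimension at most $4$.
\end{lemma}

\emph{Proof.} Choose a unit vector $n$ with $\tau n=-n$, and place each $x\in V(B)$ at $n/(2\epsilon)+q_x$, with $q$ generic. The equations for the edges of $B$ do not involve $\epsilon$. The equation for an edge $\{x,\tau b\}$ is
\begin{equation}\label{rows}
\big(n+\epsilon(q_x-\tau q_b)\big)\cdot(u_x\mp\tau u_b)=0,
\end{equation}
with the upper sign in the even case. It suffices to bound the solution space at $\epsilon=0$, where (\ref{rows}) reads $n\cdot(u_x\pm u_b)=0$. The two such equations of an ear with base $xx'$ give $n\cdot(u_x-u_{x'})=0$. By Lemma \ref{panel}, $u_x=\mu\,n\times q_x+t$. In the even case we also have $n\cdot t=0$. $\square$

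\medskip
If a triangle lies in $B$, then each adjacent triangle lies in $B$ or is an ear of $B$. Hence:
\begin{equation}\label{cover}
\text{an infinitesimal motion that is trivial on $G_B$ for every patch $B$ is trivial.}
\end{equation}

\begin{cor}\label{reduction}
If $(G,p)$ has a fully symmetric infinitesimal flex, then there is a patch whose only label is a half-turn and all of whose matrices $c$ are skew-symmetric.
\end{cor}

\emph{Proof.} Suppose not. By Theorem \ref{stiff} and Lemma \ref{notstiff}, every patch $B$ has a single label, which is a reflection or $-Id$. Such a label commutes with a 3-dimensional space of infinitesimal isometries. So by Lemma \ref{involution}, a fully symmetric infinitesimal motion is trivial on every $G_B$. This contradicts (\ref{cover}). $\square$

\section{The half-turn}

Let $B$ be a patch as in Corollary \ref{reduction}, with label $\tau$ and vertex set $X$. Its ears correspond to the edges that lie in just one triangle of $B$. We denote the graph of these edges by $\partial B$, and we partition it into oriented cycles.

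Let $Z$ be one of these cycles. A maximal path in $Z$ whose ears have a common tip $\tau b$ is called a \emph{fan of $b$}, and the ends of the fans are the \emph{corners} of $Z$. There are at least two fans, since $c\neq0$. Let $L_Z$ be the graph in which each $b$ is joined to all vertices of the fans of $b$.

\begin{lemma}\label{band}
The vertices that have a fan in $Z$ are the corners of $Z$, and each has exactly one. In $L_Z$ the corners form a cycle of odd length at least $3$, and the other vertices of $Z$ have degree one. Moreover $S=\{Id,\tau\}$, and $\Delta$ consists of $B$, its ears, and their images under $\tau$.
\end{lemma}

\emph{Proof.} Skew-symmetry of $c$ says that a fan of $b$ ends at $x$ if and only if a fan of $x$ starts at $b$. So only corners have fans. If a fan of $b$ ends at $x$ and a fan of $b'$ starts there, then $x$ has exactly one fan, and it runs from $b$ to $b'$.

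Let $x_0,\dots,x_{l-1}$ be the corners in cyclic order, and let the fan from $x_j$ to $x_{j+1}$ be that of $b_j$. The fan of $x_{j+1}$ runs from $b_j$ to $b_{j+1}$. Hence $b_j=x_{j+h}$ for a fixed $h$, and $x_{j+1}=b_{j+h}=x_{j+2h}$. Thus $2h\equiv1\pmod l$. So $l$ is odd, and $x_j$ is joined in $L_Z$ to $x_{j\pm h}$. This proves the statements about $L_Z$.

Let $x$ lie in the fan of $b$. If $x$ is not a corner, then the edge $\{x,\tau b\}$ lies in two ears of $Z$. If $x$ is a corner, then $b$ is an end of the fan of $x$, so the edge lies in an ear of $Z$ and in the image of an ear of $Z$. Therefore the set consisting of the triangles of $B$, the ears, and their images is closed under adjacency, and it is all of $\Delta$. In particular $V(G)=X\cup\tau X$, so $S$ has order two. $\square$

\begin{theorem}\label{sphere}
If $G$ is $4$-connected and $(G,p)$ has a fully symmetric infinitesimal flex, then $\Delta$ is a sphere.
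\end{theorem}

\emph{Proof.} Choose coordinates with $\tau=\operatorname{diag}(-1,-1,1)$. Write $\bar q_x=(y_x,z_x)$ for the last two coordinates of $q_x$, and put $\langle x,b\rangle=y_xz_b+y_bz_x$. Let $L$ be the union of the graphs $L_Z$. Its edges correspond to the orbits of edges between $X$ and $\tau X$. By the proof of Lemma \ref{band}, different $L_Z$ have no edge in common.

\medskip
\emph{Step 1: a first-order condition.} With $n=e_1$, the equations for even motions in the proof of Lemma \ref{involution} have the form $(A_0+\epsilon A_1)u=0$. The matrix $A_0$ has the usual rows for the edges of $B$, and a row $u^1_x+u^1_b$ for each edge $xb$ of $L$, where $u^1$ is the first coordinate of $u$. For all $q$ near a generic point, the kernel of $A_0$ is spanned by the translations $e_2,e_3$ and the rotation $w_x=(0,-z_x,y_x)$.

Since $\dim Z(S)=2$ and there is a flex, the kernel of $A_0+\epsilon A_1$ has dimension at least $3$ for all $\epsilon$. So the rank does not increase with $\epsilon$, and $A_1w$ lies in the image of $A_0$. By (\ref{rows}), the entry of $A_1w$ at $xb$ is $-2\langle x,b\rangle$. Hence there is a smooth function $u=u(q)$ with
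\begin{equation}\label{first}
(q_x-q_{x'})\cdot(u_x-u_{x'})=0\quad(xx'\in B),\qquad u^1_x+u^1_b=\langle x,b\rangle\quad(xb\in L).
\end{equation}
We write $\varphi=u^1$.

The forms $\langle x,b\rangle$ for distinct pairs are linearly independent. So the rows of the incidence matrix of $L$ are independent, and no component of $L$ has more edges than vertices. By Lemma \ref{band}, the cycles $Z$ are therefore vertex-disjoint, and the incidence matrix is invertible. If $d_0,\dots,d_{l-1}$ is the odd cycle of $L_Z$, then
\begin{equation}\label{phi}
2\varphi_{d_i}=\sum_{j=0}^{l-1}(-1)^j\langle d_{i+j},d_{i+j+1}\rangle .
\end{equation}
For $x$ in the fan of $b$ we have $\varphi_x=\langle x,b\rangle-\varphi_b$.

\medskip
\emph{Step 2: let $U\subseteq V(\partial B)$ with $|U|\geq4$, and suppose that $\varphi_x$ is an affine function of $\bar q_x$ on $U$. Then $U$ lies in one fan.} For any four vertices $x,x_1,x_2,x_3$ of $U$ we have an identity of rational functions
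\begin{equation}\label{bary}
\varphi_x=\beta_1\varphi_{x_1}+\beta_2\varphi_{x_2}+\beta_3\varphi_{x_3},
\end{equation}
where the $\beta_i$ are the barycentric coordinates of $\bar q_x$ with respect to the $\bar q_{x_i}$.

Suppose that some $x\in U$ is not a corner, and lies in the fan of $b$. Then $\varphi_b$ and the $\varphi_{x_i}$ do not involve $\bar q_x$. Substituting $\bar q_{x_i}$ for $\bar q_x$ in (\ref{bary}) gives $\varphi_{x_i}+\varphi_b=\langle x_i,b\rangle$. The left-hand side is a combination of the forms of edges of $L$. So $x_ib$ is an edge of $L$, and $x_i$ lies in the fan of $b$.

It remains to exclude the case of four corners. Let $x=d_0$ in the notation of (\ref{phi}). The part of $2\varphi_{x_i}$ that involves $\bar q_x$ is
\[
\sigma_i\big(\langle x,d_{l-1}\rangle-\langle x,d_1\rangle\big),
\]
where $\sigma_i=(-1)^j$ if $x_i=d_j$ with $0<j<l$, and $\sigma_i=0$ if $x_i$ lies on another cycle. The terms of (\ref{bary}) that are quadratic in $\bar q_x$ cancel only if $\sigma_1=\sigma_2=\sigma_3$. The common value is not $0$, for otherwise $\bar q_{d_1}$ would occur on the left of (\ref{bary}) but not on the right. So the four corners lie on one odd cycle and divide it into four arcs, and the two arcs not ending at $x$ have even length. Each of the four corners may serve as $x$, so all four arcs have even length. This is impossible as $l$ is odd.

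\medskip
\emph{Step 3: cutting $B$ into pieces.} The triangles of $B$ are connected through edges. So if two vertices disconnect the graph of $B$, then they are joined by an edge that lies in two triangles of $B$ and divides $B$ into two parts with no other common vertex. We call such an edge a \emph{chord}. The boundary of either part has even degrees, so the ends of a chord lie on the same cycle $Z$.

Cutting along all chords divides $B$ into \emph{pieces}, which are glued together in the pattern of a tree. For a piece $P$, let $\widehat P$ be the union of $P$ and the cone over $\partial P$ with a new apex. Then $\widehat P$ is a circuit. If it has at least five vertices, then its graph is 4-connected. Indeed, a separating set of at most three vertices that contains the apex would give a chord inside $P$. One that does not contain the apex would cut off vertices that are not on $\partial P$, and so it would separate $G$.

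In a 4-connected planar graph every triangle bounds a face. So if the graph of $\widehat P$ is planar, then $P$ is a disc.

\medskip
\emph{Step 4: if the graph of $\widehat P$ is not planar, then $V(\partial P)$ lies in one fan.} Place the vector $(q_x,1)$ at each $x\in V(P)$, and the vector $(e_1,0)$ at the apex. These vectors arise from a generic framework by a linear transformation and by rescaling, and these operations preserve the ranks of stress matrices. So Theorem \ref{known}(ii) gives a stress matrix with a 4-dimensional kernel. Let $\Omega$ be its block on $V(P)$, and let $f$ be the restriction to $V(P)$ of the column of the apex. Then $f$ is supported on $V(\partial P)$, and
\[
\Omega\mathbf{1}=\Omega y=\Omega z=0,\qquad \Omega q^1+f=0 .
\]
If $\Omega g=0$, then $f\cdot g=0$, so $g$ extended by $0$ lies in the kernel of the stress matrix. Hence the kernel of $\Omega$ is spanned by $\mathbf{1},y,z$.

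Give the edge $xx'$ of $P$ the weight $-\Omega_{xx'}$, and give the other edges of $B$ the weight $0$. Give the edges of $L$ weights whose sum at each vertex $x$ is $f_x$, where $f_x=0$ for $x\notin V(P)$. These weights form a dependency among the rows of $A_0$.

Now differentiate (\ref{first}) with respect to the first coordinate of $q_x$, which does not occur on the right-hand sides, and sum with these weights. The terms involving derivatives of $u$ cancel, and what remains is $(\Omega\varphi)_x=0$. So $\varphi$ is a combination of $\mathbf{1},y,z$ on $V(P)$. The apex has at least four neighbours, so Step 2 applies.

\medskip
\emph{Step 5: conclusion.} By Steps 3 and 4, the boundary vertices of each piece lie on a single cycle $Z$. Neighbouring pieces share such vertices, so $\partial B$ is a single cycle $Z$.

Suppose that some piece $P$ is not a disc. Then $V(\partial P)$ lies in the fan of some $b$. Let $x$ and $x'$ be the first and last vertices of $\partial P$ along this fan. The path of $Z$ from $x'$ to $x$ through the other fans has at least two edges, and no interior vertex in $P$. So it lies beyond a single chord of $P$, which must be $xx'$.

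Let $B'$ be the part of $B$ on the side of this chord that contains $P$. A vertex of $B'$ other than $x,x'$ is either not on $Z$, or an interior vertex of the fan of $b$. So all its neighbours lie in $V(B')\cup\{\tau b\}$. Thus $\{x,x',\tau b\}$ separates $G$, a contradiction.

Hence all pieces are discs, and so is $B$. There are as many edges as triangles that meet both $X$ and $\tau X$. So the Euler characteristic of $\Delta$ is $2\chi(B)=2$. $\square$

\medskip
\emph{Proof of Theorem \ref{main3}.} Suppose first that $S$ is generated by a half-turn and that $\Delta$ is a symmetric connected sum on $\Delta'$. The vertices of each attached surface lie in distinct orbits. By Theorem \ref{known}(i), every infinitesimal motion is trivial on it. So restriction is an isomorphism from the fully symmetric infinitesimal motions for $\Delta$ to those for $\Delta'$.

A sphere with $N$ vertex orbits has $3N-3$ edge orbits. Its fully symmetric infinitesimal motions therefore have dimension at least $3>\dim Z(S)$. So every Bricard surface has a fully symmetric infinitesimal flex.

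Conversely, suppose that $(G,p)$ has a fully symmetric infinitesimal flex. By Corollary \ref{reduction} and Lemma \ref{band}, $S$ is generated by a half-turn $\tau$. If $G$ is 4-connected, then $\Delta$ is a sphere by Theorem \ref{sphere}. Otherwise, as in any triangulated surface that is not 4-connected, there is a non-facial triangle $T$ that divides $\Delta$ into two surfaces. The triangle $\tau T$ is disjoint from $T$, so it lies in one of these surfaces, and the other is disjoint from its own image. Thus $\Delta$ is a symmetric connected sum on a surface with fewer vertices. By induction it is a Bricard surface. Together with Theorem \ref{schulze}, this proves (i).

For (ii), every infinitesimal motion is the sum of an even one and an odd one. The odd infinitesimal isometries have dimension $4$. So by Lemma \ref{involution} and (\ref{cover}), every odd motion is trivial. The even motions have dimension $2$ if there is no even flex. If there is one, then $G_B=G$ for the patch in Lemma \ref{band}, and they have dimension $3$ by Lemma \ref{involution}. $\square$

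\section{Examples}

\begin{examp}
\emph{For Bricard's line-symmetric octahedron, any face $abc$ is a patch. Its ears have the tips $\tau c$, $\tau a$ and $\tau b$, all three vertices are corners, and $L$ is a triangle. By Theorem \ref{main3}(ii), the generic realization has exactly one infinitesimal flex, up to scaling and trivial motions. On the other hand, a Bricard surface has Euler characteristic $2-2m$, where $m$ is the sum of the Euler genera of the attached surfaces, one from each pair. If $m=1$, then it contains a M\"obius band. So a torus is never a Bricard surface, and every generic torus with a free half-turn symmetry is infinitesimally rigid.}
\end{examp}

The next consequence is a symmetric form of the theorem of Gluck. It shows that a free symmetry alone never yields an embedded polyhedron with a symmetry-preserving flex.

\begin{cor}
If $d=3$ and $p$ realizes $\Delta$ without self-intersections, then $(G,p)$ has no symmetry-preserving flex.
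\end{cor}

\emph{Proof.} A half-turn preserves the region bounded by an embedded symmetric surface, and hence the orientation of the surface. A free involution of a sphere reverses orientation, and so does the involution of an orientable Bricard surface. $\square$

\begin{examp}
\emph{Freeness cannot be dropped. For $d=3$ this is shown by Bricard's plane-symmetric octahedron, which has two vertices on the mirror \cite{schulze}. For $d=4$, let $S$ be generated by the reflections $\sigma$ and $\sigma'$ that negate the first and the third coordinate. Let $\Delta$ be the join of the cycles $(a,b,\sigma a,\sigma b)$ and $(c,e,\sigma'c,\sigma'e)$, where $\sigma'$ fixes $a,b$ and $\sigma$ fixes $c,e$. The symmetric configurations have dimension $12$, there are $8$ edge orbits, and $\dim Z(S)=3$. Since $12-8>3$, the generic symmetric realization flexes by \cite{schulze}. Flexible cross-polytopes in 4-space are studied in \cite{stachel}.}
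\end{examp}

\end{document}
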